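\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Thermo-acoustic tomography with an unknown sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermo-acoustic tomography is a hybrid imaging modality in which microwaves heat a tissue and the resulting ultrasound is recorded at the boundary. Inversion procedures usually require the sound speed. When the speed is unknown as well, the linearized problem with one illumination is unstable in every scale of Sobolev spaces. The available stability results restrict the form of the speed or tie it to the source.

This paper shows that coherent illuminations remove the instability. The sources they generate are the entries of a singular Hermitian matrix, and this algebraic constraint makes the joint problem elliptic. We deduce global uniqueness and Lipschitz stability for the speed and the sources from four illuminations in the Helmholtz model, and from sixteen in the Maxwell model, under a convexity condition on one of the two speeds being compared. The illuminations may be generic, the electromagnetic coefficients are unknown, and nothing is assumed to be small. In three dimensions, non-trapping can replace convexity if the number of illuminations and the recording time are finite but large enough.
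\end{abstract}

\section{Introduction}

Thermo-acoustic tomography (TAT) combines the contrast of microwave absorption with the resolution of ultrasound. A short pulse heats the body, and the ensuing expansion launches a pressure wave that is measured outside. The electric field $E$ radiated by an antenna current $J$ at wavenumber $k>0$ is described by Maxwell's equations or by their scalar approximation,
\begin{equation}\label{em}
\nabla\times\nabla\times E-k^2\gamma E=J\qquad\text{or}\qquad -\Delta E-k^2\gamma E=J,
\end{equation}
where $\gamma(x)$ is the complex permittivity. The initial pressure is $H=a|E|^2$, where $a(x)$ is the product of the conductivity and the Gr\"uneisen coefficient. The pressure then solves
\begin{equation}\label{wave}
(\partial_t^2-c^2(x)\Delta)v=0\quad\text{in }\R\times\R^d,\qquad v(0,\cdot)=H,\quad \partial_tv(0,\cdot)=0,
\end{equation}
and is recorded on the boundary of a domain $\Omega$. The inversion is normally split in two:
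\begin{enumerate}
\item $H$ is recovered from the boundary values of $v$. This is stable when $c$ is known and non-trapping \cite{SU09}.
\item The electromagnetic coefficients are recovered from $H$, for several illuminations \cite{AGJN,BRUZ,BZ}.
\end{enumerate}

In practice $c$ is not known, and whether the TAT data determine it is a long-standing question \cite[Section 3.6]{KK}. With one source, uniqueness has been obtained for radial speeds, for ordered speeds, and under other structural hypotheses \cite{FH,LU,KM,KU}. H\"older stability holds for classes of piecewise constant speeds \cite{KL}. The general obstruction to stability was identified in \cite{SUinst}: a change of the source can hide a change of the speed, so that the linearized problem is unstable in all Sobolev scales. Known Lipschitz estimates rule this out by hypothesis. In \cite{Ac,MZ}, the difference of the speeds is assumed to be dominated by the difference of the sources. In \cite{Mo}, which is the closest result to ours, the source is a known function $\mathcal F(x,c(x))$ of the speed, and a convex foliation is assumed.

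The use of several illuminations as a remedy was proposed in \cite{DRV}, and is supported by the simulations in \cite{DRV,Su}, both for photo-acoustics. The difficulty is that each new illumination brings a new unknown source. We prove here that the remedy works in TAT, for general smooth speeds and with no relation between the speed and the electromagnetic coefficients.

We follow the strategy of Bal and Kirkeby \cite{BK}, who treated rotating photo-acoustic measurements with a known speed. Step 1 fails in their setting too. They link the different sources through the physics that generates them, and write the difference of two data sets as a linear expression in the differences of the unknowns. They then choose the illuminations so that this expression is elliptic (see also \cite{KS}), and absorb a compact remainder by assuming that the unknowns have small support.

Our link between the sources is algebraic. With two scalar fields, the matrix $(a\bar E_iE_j)$ is accessible by polarization and has zero determinant. At each point, some superposition of the two fields vanishes. The corresponding pressure starts there from zero, with an acceleration equal to $c^2$ times a positive quantity that involves only first derivatives of the matrix. This gain of one derivative yields ellipticity. We then remove the compact remainder without any smallness, either by a Carleman estimate or by a completeness argument.

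Section \ref{sec:main} describes the setting and states the results. The proofs are in section \ref{sec:ell}, and section \ref{sec:conc} discusses their scope.

\section{Background and main results}\label{sec:main}

\subsection{Sound propagation}

Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded convex domain, and let $\Sigma_T=(0,T)\times\partial\Omega$. A \emph{speed} is a smooth positive function on $\R^d$ equal to $1$ outside $\Omega$. A \emph{source} is a smooth function on $\R^d$ supported in $\bar\Omega$, possibly matrix valued. The norm of a matrix-valued function is the largest norm of its entries. We set $P=\partial_t^2-c^2\Delta$ and $\Lambda_cH=v|_{\Sigma_T}$, where $v$ solves \eqref{wave}. Note that $v$ is even in $t$.

Geodesics and lengths refer to the metric $c^{-2}dx^2$. Since $\Omega$ is convex, a geodesic that leaves $\bar\Omega$ does not return. Let $T_c$ be the supremum of the lengths of the geodesics contained in $\bar\Omega$. The speed is \emph{non-trapping} if $T_c<\infty$. It satisfies the \emph{convexity condition} if some $\psi\in C^\infty(\bar\Omega)$ has a positive definite Riemannian Hessian on $\bar\Omega$. This condition implies non-trapping. It is a global form of the foliation condition under which $c$ is recovered from a \emph{known} source in \cite{SUspeed}.

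We use three standard facts.

\medskip\noindent
\textbf{(A1) Exterior problem} \cite{LLT}. Let $z$ be a finite energy solution of $(\partial_t^2-\Delta)z=0$ in $(0,T)\times(\R^d\setminus\bar\Omega)$ with zero initial data. Its energy at any time $t\le T$ is at most $C\|z\|^2_{H^1(\Sigma_T)}$. In particular, $z=0$ if its trace vanishes.

\medskip\noindent
\textbf{(A2) Unique continuation} \cite{Ta}, \cite[Proposition 2.1]{SUspeed}. Let $U_0\subset U$ be open. Let $w\in H^1_{loc}$ solve $Pw=0$ in $(-T,T)\times U$ and vanish in $(-T,T)\times U_0$. If $x$ is joined to $U_0$ by a path in $U$ of length $l$, then $w$ vanishes near $(t,x)$ for $|t|<T-l$.

\medskip\noindent
\textbf{(A3) Carleman estimate} \cite[Theorem 28.2.3, Proposition 28.3.3]{Ho}; see also \cite[Section 2]{SUspeed}. Let $\theta$ be real and smooth near $(0,x_0)$, with $\theta_t^2\neq c^2|\nabla\theta|^2$ at that point. Assume that $\frac{d^2}{ds^2}\theta(s,X(s))>0$ at $s=0$ for every unit speed geodesic $X$ with $X(0)=x_0$. Then there are $\beta>0$ and a neighborhood $\mathcal U$ of $(0,x_0)$ such that, with $\phi=e^{\beta\theta}-1$,
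\begin{equation}\label{carl}
\tau\iint e^{2\tau\phi}\big(|z|^2+|\nabla z|^2+|z_t|^2\big)\,dx\,dt\le C\iint e^{2\tau\phi}|Pz|^2\,dx\,dt
\end{equation}
for all $z\in C_c^\infty(\mathcal U)$ and all large $\tau$.

\subsection{Microwave propagation and illuminations}

Let $L$ be either operator in \eqref{em}. Fields take values in $\C^r$, with $r=1$ in the Helmholtz model and $r=d=3$ in the Maxwell model. We assume that $\gamma$ is smooth, that $\operatorname{Re}\gamma>0$ and $\operatorname{Im}\gamma\ge0$, and that $\gamma=1$ outside $\Omega$. For $J\in C_c^\infty(\R^d;\C^r)$, the equation $LE=J$ has a unique outgoing solution $E_J$ \cite{CK}. The map $J\mapsto E_J$ is continuous from $C_c^\infty$ to $C^\infty$, and uniqueness gives $E_{L\varphi}=\varphi$ for $\varphi\in C_c^\infty$.

The antennas are confined to a ball $\omega$, which may be arbitrarily small, with $\bar\omega\cap\bar\Omega=\emptyset$. By interior regularity, $J\mapsto E_J$ is continuous from $L^2(\omega)$ to $C^\infty(\bar\Omega)$. The coefficient $a\ge0$ is smooth and supported in $\bar\Omega$. We fix a compact set $K\subset\Omega$ on which $a>0$. This is the region where the speed is unknown.

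Given currents $J_1,\dots,J_N\in C_c^\infty(\omega;\C^r)$ with fields $E_1,\dots,E_N$, define the Hermitian matrix
\begin{equation}\label{gram}
H=(H_{ij})_{i,j\le N},\qquad H_{ij}=a\,\bar E_i\cdot E_j.
\end{equation}
The currents $J_i+J_j$ and $J_i+\ii J_j$ generate the initial pressures $H_{ii}+H_{jj}+2\operatorname{Re}H_{ij}$ and $H_{ii}+H_{jj}-2\operatorname{Im}H_{ij}$. Thus $N^2$ experiments provide the matrix $\Lambda_cH$. The same polarization is used for Step 2 in \cite{AGJN}.

For $N\ge r+1$, let $H^\flat$ be the leading $(r+1)\times(r+1)$ block of $H$. Any $r+1$ vectors of $\C^r$ are dependent, so
\begin{equation}\label{det}
\det H^\flat=0\quad\text{in }\R^d.
\end{equation}
We call $(J_1,\dots,J_{r+1})$ \emph{non-degenerate} if the following holds at every $x\in K$. The vectors $E_1(x),\dots,E_{r+1}(x)$ span $\C^r$, and the nontrivial combination $E_\alpha=\sum\alpha_jE_j$ that vanishes at $x$ has $\nabla E_\alpha(x)\ne0$. In the Helmholtz model, this means $E_1\nabla E_2-E_2\nabla E_1\ne0$ on $K$. Theorem \ref{thm:gen} below shows that, for every medium, non-degenerate currents form an open dense set.

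\subsection{Main results}

We fix a speed $c$ and the matrix $H$ in \eqref{gram}, and compare them with other pairs. Let $\mathcal A_N(M)$ be the set of pairs $(\tilde c,\tilde H)$, where $\tilde c$ is a speed and $\tilde H$ is a source with values in the Hermitian $N\times N$ matrices, such that
\[
\supp(c-\tilde c)\subset K,\qquad \det\tilde H^\flat=0,\qquad \|1/\tilde c\|_{L^\infty},\ \|\tilde c\|_{C^8},\ \|\tilde H\|_{C^8}\le M.
\]
For $M$ large, this class contains the pair produced by any given smooth medium whose speed equals $c$ outside $K$, with any given currents. We impose no geometric condition on $\tilde c$ and no non-degeneracy on $\tilde H$.

\begin{theorem}\label{thm:conv}
Assume that $c$ satisfies the convexity condition and that $T>T_c$. Let $N=r+1$ and let the currents be non-degenerate. For every $M$ there is $C$ such that
\begin{equation}\label{stab}
\|c-\tilde c\|_{L^2(\Omega)}+\|H-\tilde H\|_{H^2(\Omega)}\le C\,\|\Lambda_cH-\Lambda_{\tilde c}\tilde H\|_{H^2(\Sigma_T)}
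\end{equation}
for all $(\tilde c,\tilde H)\in\mathcal A_N(M)$.
\end{theorem}

Since $M$ is arbitrary, four experiments in the Helmholtz model, or sixteen in the Maxwell model, uniquely determine the speed and all the sources. The source is estimated in the same Sobolev order as the data, as it is when $c$ is known.

With more currents, convexity can be replaced by the usual hypothesis of the problem with known speed.

\begin{theorem}\label{thm:nt}
Let $d=3$ and assume that $c$ is non-trapping. Let $J_1,J_2,\ldots\in C_c^\infty(\omega;\C^r)$ be a bounded sequence in $L^2(\omega;\C^r)$ with dense span, whose first $r+1$ terms are non-degenerate. For every $M$ there are finite $N$, $T$ and $C$ such that \eqref{stab} holds for all $(\tilde c,\tilde H)\in\mathcal A_N(M)$.
\end{theorem}

The constants in both theorems depend on $M$, on the fixed medium, on the currents and on the geometry.

\section{Construction of an elliptic system}\label{sec:ell}

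Let $\tilde v$ be the wave associated with $(\tilde c,\tilde H)\in\mathcal A_N(M)$, and set
\[
m=c^2-\tilde c^2,\qquad f=H-\tilde H,\qquad w=v-\tilde v,\qquad b=\Delta\tilde v.
\]
Subtracting the two wave equations gives
\begin{equation}\label{lin}
Pw=mb,\qquad w(0)=f,\quad w_t(0)=0,
\end{equation}
and we write
\[
h:=w_{tt}(0)=c^2\Delta f+mb(0).
\]
As in \cite{BK}, we view \eqref{lin} as a linear problem for $(m,f)$ whose coefficient $b$ depends on the unknown pair. The function $b$ is even in $t$. Energy estimates in $H^8$ and Sobolev embedding bound it in $C^4([-T,T]\times\bar\Omega)$ in terms of $M$ and $T$ alone.

\subsection{The constraint on the sources}

In this subsection $N=r+1$. Let $\Phi$ be the determinant, seen as a real polynomial on Hermitian matrices. If a smooth function $F$ satisfies $\Phi(F)=0$, then applying the Laplacian gives
\begin{equation}\label{kappa}
\Phi'(F)\Delta F=\kappa[F]:=-\sum_{l=1}^d\Phi''(F)(\partial_lF,\partial_lF).
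\end{equation}
The point is that $\kappa[F]$ is a polynomial in $F$ and $\nabla F$ only.

\begin{lemma}\label{lem:alg}
If the currents are non-degenerate, then $\kappa[H]>0$ on $K$. Moreover, for all $(\tilde c,\tilde H)\in\mathcal A_{r+1}(M)$,
\begin{equation}\label{point}
\big|m\,\kappa[H]-\Phi'(H)h\big|\le C\big(|f|+|\nabla f|\big)\quad\text{on }K.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in K$. For $\alpha\in\C^{r+1}$ we have $\alpha^*H\alpha=a|E_\alpha|^2$. Hence $H(x_0)$ is positive semi-definite of rank $r$, and its kernel is spanned by a unit vector $\alpha$ with $E_\alpha(x_0)=0$. Its adjugate is $\varpi\alpha\alpha^*$, where $\varpi>0$ is the product of its nonzero eigenvalues. Keeping $\alpha$ fixed, we find
\[
\kappa[H](x_0)=\varpi\,\alpha^*\Delta H(x_0)\alpha=\varpi\,\Delta\big(a|E_\alpha|^2\big)(x_0)=2\varpi\,a(x_0)|\nabla E_\alpha(x_0)|^2>0.
\]

Next, \eqref{wave} and \eqref{kappa} give
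\[
\Phi'(H)v_{tt}(0)=c^2\kappa[H],\qquad \Phi'(\tilde H)\tilde v_{tt}(0)=\tilde c^2\kappa[\tilde H].
\]
Subtracting these identities, we obtain
\[
m\,\kappa[H]-\Phi'(H)h=\big(\Phi'(H)-\Phi'(\tilde H)\big)\tilde v_{tt}(0)-\tilde c^2\big(\kappa[H]-\kappa[\tilde H]\big).
\]
The function $\tilde v_{tt}(0)=\tilde c^2\Delta\tilde H$ is bounded, and polynomials are Lipschitz on bounded sets. This proves \eqref{point}.
\end{proof}

The lemma is an ellipticity statement. At $\tilde H=H$, the linearized system is $c^2\Delta f+m\Delta H=h$, $\Phi'(H)f=0$. Its symbol, in the Douglis--Nirenberg sense, is injective exactly where $\kappa[H]\neq0$. Without the second equation, the first can be solved for $f$ whatever $m$ is, which is the compensation behind \cite{SUinst}.

\subsection{Coupling with wave propagation}

We now bound $h$ by the data, up to lower order terms.

We will need to pass to the limit in \eqref{lin}. Let $f\in H^2$ be supported in $\bar\Omega$, let $m\in L^2$ be supported in $K$, and let $b\in C^1$ be even in $t$. The energy estimates for $w$ and $w_t$ show that the solution is even and belongs to
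\[
\mathcal W_T=\bigcap_{j=0}^2C^j\big([-T,T];H^{2-j}(\R^d)\big),
\]
with norm at most $C(\|f\|_{H^2}+\|m\|_{L^2})$. Consequently, if $f_n\rightharpoonup f$ in $H^2$, $m_n\rightharpoonup m$ in $L^2$ and $b_n\to b$ in $C^1$, then $w_n\rightharpoonup w$ in $H^2((-T,T)\times\R^d)$. If in addition the traces of $w_n$ on $\Sigma_T$ tend to zero, then (A1) and evenness show that $w$ vanishes outside $\Omega$ for $|t|<T$.

Finally, when $T>T_c$, every point of $\Omega$ is joined to the exterior by a geodesic of length less than $T$. So (A2) gives:
\begin{equation}\label{ucp}
\text{if $w\in\mathcal W_T$ solves $Pw=0$ and vanishes outside $\Omega$, then $w(0)=0$.}
\end{equation}

\begin{lemma}\label{lem:obs}
Let $c$ be non-trapping and $T>T_c$. Let $f$ be a source, let $m$ be smooth and supported in $K$, and let $b$ be smooth and even in $t$. The solution of \eqref{lin} satisfies
\begin{align}
\|h\|_{L^2}&\le C\big(\|w\|_{H^2(\Sigma_T)}+\|f\|_{H^1}+\|m\|_{H^{-1}}\big),\label{obs1}\\
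\|f\|_{H^2}&\le C\big(\|w\|_{H^2(\Sigma_T)}+\|m\|_{L^2}\big),\label{obs2}
\end{align}
where $C$ depends on $b$ only through a bound for its norm in $C^4([-T,T]\times\bar\Omega)$.
\end{lemma}

\begin{proof}
It suffices to treat each entry separately. The function $z=w_t$ solves $Pz=mb_t$ with initial data $(0,h)$. Write $z=z^0+z^1$, where $Pz^0=0$ with initial data $(0,h)$. Let $\mathcal E_U(z)$ denote $\int_U(c^{-2}|z_t|^2+|\nabla z|^2)\,dx$ at time $T$, and let $\Omega'=\R^d\setminus\bar\Omega$. Conservation of energy gives
\begin{equation}\label{split}
\|h/c\|_{L^2}^2=\mathcal E_{\R^d}(z^0)\le\mathcal E_\Omega(z^0)+2\mathcal E_{\Omega'}(z)+2\mathcal E_{\R^d}(z^1).
\end{equation}
We estimate the three terms in turn.

No geodesic starting in $\bar\Omega$ is still in $\bar\Omega$ at time $T$. By propagation of singularities, $z^0$ is therefore smooth near $\{T\}\times\bar\Omega$ for every $h\in H^{-1}$ supported in $\bar\Omega$. The closed graph theorem gives
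\[
\mathcal E_\Omega(z^0)^{1/2}\le C\|h\|_{H^{-1}}\le C\big(\|f\|_{H^1}+\|m\|_{H^{-1}}\big).
\]

By (A1), $\mathcal E_{\Omega'}(z)^{1/2}\le C\|w_t\|_{H^1(\Sigma_T)}$.

Since $b_t(0)=0$, the function $z^1_t$ solves $Pz^1_t=mb_{tt}$ with zero initial data. The energy estimate in $L^2\times H^{-1}$ gives $\|z^1_t\|_{L^2}+\|z^1_{tt}\|_{H^{-1}}\le C\|m\|_{H^{-1}}$ on $[0,T]$. Integration in time gives the same bound for $\|z^1\|_{L^2}$. From $c^2\Delta z^1=z^1_{tt}-mb_t$ we then get $\|z^1\|_{H^1}\le C\|m\|_{H^{-1}}$. Inserting the three bounds in \eqref{split} proves \eqref{obs1}.

Since $c^2\Delta f=h-mb(0)$, we deduce \eqref{obs2} with an extra term $\|f\|_{H^1}$ on the right. If \eqref{obs2} failed, there would be a sequence with $\|f_n\|_{H^2}=1$, $\|m_n\|_{L^2}\to0$ and $\|w_n\|_{H^2(\Sigma_T)}\to0$. Along a subsequence, $f_n$ converges weakly in $H^2$ and strongly in $H^1$ to some $f$, and $f\neq0$ by the weaker estimate. The limiting wave solves $Pw=0$, vanishes outside $\Omega$, and has $w(0)=f$. This contradicts \eqref{ucp}.
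\end{proof}

For $N=r+1$ and non-degenerate currents, \eqref{point} and \eqref{obs1} combine into the elliptic estimate
\begin{equation}\label{ell}
\|m\|_{L^2}\le C\big(\|w\|_{H^2(\Sigma_T)}+\|f\|_{H^1}+\|m\|_{H^{-1}}\big),
\end{equation}
uniformly on $\mathcal A_{r+1}(M)$. In view of \eqref{obs2}, the last two terms are compact remainders. The next lemma reduces their removal to a linear uniqueness question.

\begin{lemma}\label{lem:lim}
Let $c$ be non-trapping, let $T>T_c$, and let the currents be non-degenerate. Suppose that $(\tilde c_n,\tilde H_n)\in\mathcal A_{r+1}(M)$ satisfy
\[
\varepsilon_n:=\|m_n\|_{L^2}>0,\qquad \|w_n\|_{H^2(\Sigma_T)}=o(\varepsilon_n).
\]
Then a subsequence of $m_n/\varepsilon_n$ converges weakly in $L^2(K)$ to some $m\ne0$. Moreover, there are $b\in C^1([-T,T]\times\bar\Omega)$ and $w\in\mathcal W_T$ such that
\begin{equation}\label{limsys}
Pw=mb,\qquad w=0\ \text{outside }\Omega,\qquad |m|\le C\big(|w(0)|+|\nabla w(0)|+|w_{tt}(0)|\big)\ \text{a.e.}
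\end{equation}
\end{lemma}

\begin{proof}
By \eqref{obs2}, $f_n/\varepsilon_n$ is bounded in $H^2$. We pass to a subsequence such that:
\begin{itemize}
\item $m_n/\varepsilon_n\to m$ weakly in $L^2$ and strongly in $H^{-1}$;
\item $f_n/\varepsilon_n\to f$ weakly in $H^2$ and strongly in $H^1$;
\item $b_n\to b$ in $C^1$.
\end{itemize}
The limit $w$ of $w_n/\varepsilon_n$ solves \eqref{lin} and vanishes outside $\Omega$. Also, $h_n/\varepsilon_n\rightharpoonup c^2\Delta f+mb(0)=w_{tt}(0)$ in $L^2$.

Divide \eqref{point} by $\varepsilon_n$. The function inside the modulus converges weakly in $L^2(K)$, and the right-hand side converges strongly. So the inequality holds almost everywhere in the limit. Since $\kappa[H]$ is bounded below on $K$, we obtain \eqref{limsys}.

If $m=0$, then $f=0$ by \eqref{ucp}. Dividing \eqref{ell} by $\varepsilon_n$ and letting $n\to\infty$ would then give $1\le0$.
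\end{proof}

\subsection{Analysis of the illuminations}

We need two properties of the fields radiated from $\omega$: their first derivatives at a point are sufficiently free, and their products are dense. Both rest on the classical duality argument behind Runge approximation. Distributions are paired with fields bilinearly, so that $L$ is its own transpose.

\begin{lemma}\label{lem:dual}
Let $Z$ be either $\bar\Omega$ or a point of $\Omega$. Let $\ell$ be a $\C^r$-valued distribution supported in $Z$ such that $\ell(E_J)=0$ for all $J\in C_c^\infty(\omega;\C^r)$. Then $\ell=LG$ for a distribution $G$ supported in $Z$. In particular, $\ell$ annihilates every smooth solution of $LE=0$ defined near $Z$.
\end{lemma}

\begin{proof}
Define $G(\varphi)=\ell(E_\varphi)$ for $\varphi\in C_c^\infty(\R^d;\C^r)$. Then $G=0$ in $\omega$. Also $G(L\varphi)=\ell(\varphi)$, that is, $LG=\ell$.

Thus $LG=0$ outside $Z$. In the Maxwell model, this implies $\nabla\cdot(\gamma G)=0$ there, and hence
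\[
\Delta G+\nabla(\gamma^{-1}\nabla\gamma\cdot G)+k^2\gamma G=0.
\]
In both models, $G$ solves a system with principal part $\Delta$ on the connected set $\R^d\setminus Z$. Elliptic regularity and unique continuation show that it vanishes on that set.
\end{proof}

Let $\mathcal D=\nabla$ in the Helmholtz model and $\mathcal D=\nabla\times$ in the Maxwell model. In both cases $\mathcal DE$ takes values in $\C^d$.

\begin{lemma}\label{lem:jet}
For each $x_0\in\Omega$, the map $J\mapsto(E_J(x_0),\mathcal DE_J(x_0))$ sends $C_c^\infty(\omega;\C^r)$ onto $\C^{r+d}$.
\end{lemma}

\begin{proof}
Otherwise some nonzero functional $\ell(E)=\alpha\cdot E(x_0)+\alpha'\cdot\mathcal DE(x_0)$, of order at most one, annihilates all $E_J$. By Lemma \ref{lem:dual}, $\ell=LG$ with $G=\Pi(\partial)\delta_{x_0}$ for a nonzero polynomial $\Pi$. Let $\Pi_n$ be its leading homogeneous part, of degree $n$.

In the Helmholtz model, $LG$ has order exactly $n+2$, which is a contradiction.

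In the Maxwell model, the terms of order $n+2$ in $LG$ must cancel, so $|\xi|^2\Pi_n(\xi)=\xi\,(\xi\cdot\Pi_n(\xi))$. Therefore $\xi\cdot\Pi_n\not\equiv0$. Also $n\ge1$, because no nonzero constant vector is parallel to every $\xi$. It follows that $\nabla\cdot\ell=-k^2\nabla\cdot(\gamma G)$ has order exactly $n+1\ge2$. But $\ell=\alpha\delta_{x_0}+\nabla\times(\alpha'\delta_{x_0})$, so $\nabla\cdot\ell$ has order at most one. This is again a contradiction.
\end{proof}

The next proof combines Runge approximation with a dimension count, in the spirit of \cite{AC}. Since the fields are complex, $r+1$ of them are enough.

\begin{theorem}\label{thm:gen}
Non-degenerate currents form a subset of $C_c^\infty(\omega;\C^r)^{r+1}$ that is open for the $L^2$ norm and dense for the $C^\infty$ topology.
\end{theorem}

\begin{proof}
Openness follows from the compactness of $K$ and the continuity of $J\mapsto E_J$.

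By Lemma \ref{lem:jet} and compactness, there are a finite dimensional space $X_0\subset C_c^\infty(\omega;\C^r)$ and an open neighborhood $K'$ of $K$ such that the map of Lemma \ref{lem:jet} sends $X_0$ onto $\C^{r+d}$ at every point of $K'$. Fix any currents $J_1,\dots,J_{r+1}$. For $(x,J')\in K'\times X_0^{r+1}$, let $\Psi(x,J')$ be the $(r+d)\times(r+1)$ matrix whose $j$th column is $(E(x),\mathcal DE(x))$ with $E=E_{J_j+J_j'}$. Then $\Psi$ is a smooth submersion.

Let $\mathcal B$ be the set of matrices that have rank at most $r$, or whose first $r$ rows have rank less than $r$. The complex $p\times q$ matrices of rank $\rho$ form a manifold of complex codimension $(p-\rho)(q-\rho)$. Hence $\mathcal B$ is a finite union of submanifolds of complex codimension at least $2$.

It follows that $\Psi^{-1}(\mathcal B)$ is a finite union of submanifolds of real codimension at least $4>d$. Its projection to $X_0^{r+1}$ therefore has measure zero. For $J'$ outside this projection and $x\in K$, the fields span $\C^r$ at $x$, and no nontrivial combination has both $E_\alpha(x)=0$ and $\mathcal DE_\alpha(x)=0$. So $(J_j+J'_j)_j$ is non-degenerate for almost every $J'$.
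\end{proof}

For the density of products we use complex geometric optics solutions, in a ball $B\subset\R^3$ containing $\bar\Omega$.

\medskip\noindent
\textbf{(B1)} \cite{SyU}. Let $q_1,q_2\in C^2(\bar B)$ be complex valued and let $\xi\in\R^3$. There are sequences of solutions $u_j\in H^2(B)$ of $(\Delta+q_j)u_j=0$ such that $u_1u_2\to e^{\ii\xi\cdot x}$ uniformly on $B$.

\medskip\noindent
\textbf{(B2)} \cite{CP,Ha}. Let $\zeta,\eta\in\C^3$ satisfy $\zeta\cdot\zeta=k^2$ and $\zeta\cdot\eta=0$, with $|\operatorname{Im}\zeta|$ large. In the Maxwell model, $LE=0$ has a solution in $B$ of the form
\[
E=e^{\ii\zeta\cdot x}(\eta+p\,\zeta+V),\qquad \|p\|_{L^2(B)}+\|V\|_{L^2(B)}\le C|\eta|/|\operatorname{Im}\zeta|,
\]
where $p$ is scalar.

\begin{lemma}\label{lem:dense}
Let $d=3$ and let $J_1,J_2,\dots$ have dense span in $L^2(\omega;\C^r)$. If $g\in L^\infty(\Omega)$ satisfies $\int_\Omega g\,\bar E_i\cdot E_j\,dx=0$ for all $i,j$, then $g=0$.
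\end{lemma}

\begin{proof}
By continuity, the identity holds for the fields of any two currents in $\omega$. Applying Lemma \ref{lem:dual} to each factor in turn, we get $\int_\Omega g\,\bar E'\cdot E\,dx=0$ for all solutions $E,E'$ in $B$. These are smooth by interior regularity. In the Helmholtz model, (B1) with $q_1=k^2\gamma$ and $q_2=k^2\bar\gamma$ shows that the Fourier transform of $g$ vanishes.

In the Maxwell model, let $\xi\neq0$ and let $e_1,e_2$ be orthonormal and orthogonal to $\xi$. For large $s$, set
\[
\zeta_\pm=\frac\xi2\pm\Big(\ii s\,e_1+\sqrt{k^2+s^2-|\xi|^2/4}\;e_2\Big),\qquad
\eta_\pm=\frac{\xi}{|\xi|}\pm\frac{\ii|\xi|}{2s}\,e_1.
\]
Take $E$ from (B2) with parameters $(\zeta_+,\eta_+)$, and $E'$ with parameters $(-\bar\zeta_-,\bar\eta_-)$. Then $\bar E'$ has the form in (B2) with parameters $(\zeta_-,\eta_-)$. As $s\to\infty$, the numbers $\zeta_+\cdot\zeta_-$ and $\zeta_\pm\cdot\eta_\mp$ stay bounded, $|\zeta_\pm|=O(s)$, and $\eta_+\cdot\eta_-\to1$. Hence $\bar E'\cdot E\to e^{\ii\xi\cdot x}$ in $L^1(B)$, and again $g=0$.
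\end{proof}

\subsection{Stability and uniqueness}

Under the convexity condition, the system \eqref{limsys} has no solution with $m\neq0$. The proof is a local version of the Bukhgeim--Klibanov method \cite{BuK}, with the weighted energy argument of \cite{IY} and the use of convex surfaces from \cite{SUspeed}. What differs is that $w(0)$ is unknown. The inequality in \eqref{limsys} tolerates this because it contains only one spatial derivative of $w(0)$.

\begin{lemma}\label{lem:carl}
Assume the convexity condition and let $T>T_c$. If $m\in L^2(K)$, $b\in C^1$ and $w\in\mathcal W_T$ satisfy \eqref{limsys}, then $m=0$.
\end{lemma}

\begin{proof}
Suppose that $S=\supp m$ is not empty, and let $x_0$ maximize $\psi$ on $S$. Then $d\psi(x_0)\ne0$. Otherwise $x_0$ would be a strict local minimum of $\psi$, hence an isolated point of $S$, and the support of an $L^2$ function has no such point.

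Let $x\in\Omega$ with $\psi(x)>\psi(x_0)$. Choose a geodesic $X$ from $x$ with $d\psi(\dot X(0))\ge0$. By convexity, $\psi$ increases along $X$ in $\bar\Omega$, so $X$ avoids $S$. It leaves $\bar\Omega$ by time $T_c$. Applying (A2) with $U=\R^d\setminus S$, we get
\begin{equation}\label{van}
w(t,x)=0\quad\text{for }\psi(x)>\psi(x_0),\quad |t|<T-T_c.
\end{equation}

Set
\[
\theta(t,x)=\psi(x)-\psi(x_0)-\nu\big(t^2+|x-x_0|^2\big).
\]
For small $\nu>0$, the hypotheses of (A3) hold. Let $\phi$ and $\mathcal U$ be as there, with $\mathcal U$ contained in $\{|t|<T-T_c\}\times\Omega$, and write $\phi_0=\phi(0,\cdot)$. There is $\nu'>0$ such that $\phi\le\phi_0-\nu't^2$ on $\mathcal U$.

Let $e(z)=|z|^2+|\nabla z|^2+|z_t|^2$. For $z\in C_c^\infty(\mathcal U)$ and $\tau\ge1$, an integration by parts in $x$ gives
\[
\frac{d}{dt}\int e^{2\tau\phi}\big(|z|^2+|\nabla z|^2+c^{-2}|z_t|^2\big)dx\le C\int e^{2\tau\phi}\big(\tau e(z)+|Pz|^2\big)dx.
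\]
We integrate over $t<0$ and use \eqref{carl}. For large $\tau$, this yields
\begin{equation}\label{trace}
\int e^{2\tau\phi_0}e(z)\big|_{t=0}\,dx\le C\iint e^{2\tau\phi}|Pz|^2\,dx\,dt.
\end{equation}
By mollification and Friedrichs' lemma, \eqref{trace} extends to all $z\in C(\R;H^1)\cap C^1(\R;L^2)$ with compact support in $\mathcal U$ and $Pz\in L^2$.

Take $\chi=\chi_1(t)\chi_2(x)\in C_c^\infty(\mathcal U)$ with $\chi_1=1$ near $0$ and $\chi_2=1$ near $x_0$. By \eqref{van}, $\theta\le-\nu(t^2+|x-x_0|^2)$ on $\mathcal U\cap\supp w$. Hence there is $\delta>0$ such that $\phi\le-\delta$ on $\supp w\cap\supp\nabla_{t,x}\chi$. Put
\[
I(\tau)=\int e^{2\tau\phi_0}|\chi_2m|^2\,dx.
\]
For $z=\chi w$ and $z=\chi w_t$ we have, respectively,
\[
Pz=\chi mb+[P,\chi]w,\qquad Pz=\chi mb_t+[P,\chi]w_t.
\]
The commutator terms belong to $L^2$ and are supported where $\phi\le-\delta$. Since $\int e^{-2\tau\nu't^2}dt=C\tau^{-1/2}$, the right-hand side of \eqref{trace} is at most $C\tau^{-1/2}I(\tau)+Ce^{-2\tau\delta}$ in both cases.

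The two left-hand sides control the weighted norms of $\chi_2w(0)$, $\nabla(\chi_2w(0))$ and $\chi_2w_{tt}(0)$. The term $w(0)\nabla\chi_2$ is supported where $\phi_0\le-\delta$. The inequality in \eqref{limsys} therefore gives
\[
I(\tau)\le C\tau^{-1/2}I(\tau)+Ce^{-2\tau\delta}.
\]
So $I(\tau)\le Ce^{-2\tau\delta}$ for large $\tau$, which forces $\chi_2m=0$ where $\phi_0>-\delta/2$. Since $\phi_0(x_0)=0$, the function $m$ vanishes near $x_0$. This contradicts $x_0\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
If \eqref{stab} fails, there are pairs $(\tilde c_n,\tilde H_n)\in\mathcal A_{r+1}(M)$ for which its left-hand side exceeds $n\|w_n\|_{H^2(\Sigma_T)}$. By \eqref{obs2}, that left-hand side is at most $C(\|w_n\|_{H^2(\Sigma_T)}+\varepsilon_n)$, where $\varepsilon_n=\|m_n\|_{L^2}$. Hence $\varepsilon_n>0$ for large $n$, and $\|w_n\|_{H^2(\Sigma_T)}=o(\varepsilon_n)$. Lemma \ref{lem:lim} provides a solution of \eqref{limsys} with $m\ne0$, contrary to Lemma \ref{lem:carl}.
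\end{proof}

\subsection{Non-trapping speeds}

Without convexity, we replace Lemma \ref{lem:carl} by a completeness argument. It passes from waves that vanish outside $\Omega$ to time-harmonic solutions, as in the link with transmission eigenvalues found in \cite{FH}. Let $v_{ij}$ be the solution of \eqref{wave} with source $H_{ij}$.

\begin{lemma}\label{lem:comp}
Let $d=3$ and let $J_1,J_2,\dots$ have dense span in $L^2(\omega;\C^r)$. Let $m\in L^2(K)$, and let $\tilde c\in C^2(\R^3)$ be positive and equal to $1$ outside $\Omega$. Suppose that for all $i,j$ there is $w_{ij}\in H^2_{loc}(\R\times\R^3)$, vanishing outside $\R\times\Omega$, such that
\begin{equation}\label{lin2}
(\partial_t^2-\tilde c^2\Delta)w_{ij}=m\,\Delta v_{ij}.
\end{equation}
Then $m=0$.
\end{lemma}

\begin{proof}
We may assume that $K\neq\emptyset$. The operator $A=-c^2\Delta$ is self-adjoint in $L^2(c^{-2}dx)$, and $v_{ij}(t)=\cos(t\sqrt A)H_{ij}$. So $v_{ij}(t)$ is bounded in every Sobolev space, uniformly in $t$. By \eqref{lin2}, the energy of $w_{ij}$ grows at most polynomially.

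\emph{Step 1: test functions.} Choose $\lambda_0>0$ such that $\lambda_0^2$ is not a Dirichlet eigenvalue of $-\tilde c^2\Delta$ in $B$. Let $\tilde u\in H^2(B)$ be any solution of $(\tilde c^2\Delta+\lambda_0^2)\tilde u=0$. For $\lambda$ near $\lambda_0$, let $\tilde u_\lambda$ solve $(\tilde c^2\Delta+\lambda^2)\tilde u_\lambda=0$ with the same boundary values. It depends smoothly on $\lambda$ in $H^2(B)$. Take $\rho\in C_c^\infty(0,\infty)$ supported near $\lambda_0$ with $\rho(\lambda_0)=1$, and set
\[
\varphi(t,x)=\int\rho(\lambda)e^{\ii\lambda t}\tilde u_\lambda(x)\,d\lambda,\qquad F=m\,\tilde c^{-2}\varphi_{tt}.
\]
Then $\varphi$ is a Schwartz function of $t$ with values in $H^2(B)\subset L^\infty(B)$, and $(\partial_t^2-\tilde c^2\Delta)\varphi=0$. The function $F$ is Schwartz in $t$ with values in $L^2(K)$.

Multiply \eqref{lin2} by $\tilde c^{-2}\varphi(t-s,x)$ and integrate by parts. The left-hand side gives zero. Since $\Delta v_{ij}=c^{-2}\partial_t^2v_{ij}$, we obtain
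\begin{equation}\label{orth}
\iint c^{-2}v_{ij}(t,x)F(t-s,x)\,dx\,dt=0\qquad\text{for all }s\in\R.
\end{equation}

\emph{Step 2: arbitrary initial pressures.} Define
\[
Y(s)=\int\cos(t\sqrt A)F(t-s)\,dt=\int\cos\big((t+s)\sqrt A\big)F(t)\,dt.
\]
The first expression shows that $Y$ is smooth in $s$ with values in $L^2$, and the second that $Y''+AY=0$. By elliptic regularity, $Y$ is smooth in $(s,x)$.

The identity \eqref{orth} reads $\int c^{-2}a\,Y(s)\,\bar E_i\cdot E_j\,dx=0$. Lemma \ref{lem:dense} gives $aY(s)=0$. Thus $Y$ vanishes on the nonempty open set $\{a>0\}$ for all times, and $Y\equiv0$ by (A2). In particular $Y(0)=0$, which means that
\begin{equation}\label{orth2}
\iint c^{-2}\big(\cos(t\sqrt A)g\big)F\,dx\,dt=0\qquad\text{for all }g\in L^2(\R^3).
\end{equation}

\emph{Step 3: a fixed frequency.} Let $u$ be a bounded solution of $(c^2\Delta+\lambda_0^2)u=0$ in $\R^3$. Apply \eqref{orth2} to $g=u\mathbf 1_{\{|x|<R\}}$ with $R$ large. By finite speed of propagation, $\cos(t\sqrt A)g=\cos(\lambda_0t)u$ on $K$ for $|t|\le R/C$. For all $t$, its $L^2$ norm is $O(R^{3/2})$. Since $F$ decays rapidly in $t$, we may let $R\to\infty$. Using $\int\cos(\lambda_0t)\varphi_{tt}\,dt=-\pi\lambda_0^2\tilde u$, we find
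\begin{equation}\label{orth3}
\int_K m\,(c\tilde c)^{-2}\,u\,\tilde u\,dx=0.
\end{equation}

This holds in particular for the total fields $u$ generated by incident plane waves. Let $z$ be the outgoing solution of $(\Delta+\lambda_0^2c^{-2})z=m(c\tilde c)^{-2}\tilde u$. By Green's formula, the values of its far field pattern are multiples of the integrals \eqref{orth3} for those fields, so they vanish. By Rellich's lemma and unique continuation, $z=0$ outside $\bar\Omega$. Another application of Green's formula then extends \eqref{orth3} to every solution $u\in H^2(B)$.

Finally, (B1) with $q_1=\lambda_0^2c^{-2}$ and $q_2=\lambda_0^2\tilde c^{-2}$ shows that the Fourier transform of $m(c\tilde c)^{-2}$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nt}]
Suppose that the theorem fails for some $M$. For each large integer $n$, there is then a pair $(\tilde c_n,\tilde H_n)\in\mathcal A_n(M)$ that violates \eqref{stab} with $N=T=C=n$.

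Fix $T_0>T_c$ and apply \eqref{obs2} on $\Sigma_{T_0}$ to each entry. The constant does not depend on $n$, because all the entries obey the same a priori bound. As in the proof of Theorem \ref{thm:conv}, we get
\[
\varepsilon_n=\|m_n\|_{L^2}>0,\qquad \|w_n\|_{H^2(\Sigma_n)}=o(\varepsilon_n),\qquad \|f_n\|_{H^2}\le C\varepsilon_n.
\]
Lemma \ref{lem:lim}, applied to the leading blocks with $T=T_0$, gives a subsequence with $m_n/\varepsilon_n\rightharpoonup m\neq0$. We may also assume that $\tilde c_n\to\tilde c$ in $C^2$, with $\tilde c\ge1/M$.

For fixed $i,j$, the functions $(w_n)_{ij}/\varepsilon_n$ are bounded in $\mathcal W_T$ for every $T$. Subtracting the two wave equations in the other order gives
\[
(\partial_t^2-\tilde c_n^2\Delta)(w_n)_{ij}=m_n\Delta v_{ij}.
\]
By a diagonal argument, a further subsequence of $(w_n)_{ij}/\varepsilon_n$ converges weakly in $H^2_{loc}$, for all $i,j$, to a solution $w_{ij}$ of \eqref{lin2}. Its trace on $\Sigma_T$ is zero for every $T$. By (A1) and evenness, $w_{ij}$ vanishes outside $\R\times\Omega$. Lemma \ref{lem:comp} now gives $m=0$, a contradiction.
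\end{proof}

\section{Remarks and conclusions}\label{sec:conc}

With coherent illuminations, the first step of TAT can be carried out stably without knowing the sound speed, and the speed is recovered along the way. Of the competing sources, the proofs use only the identity \eqref{det} and the a priori bounds. The results therefore do not rely on any knowledge of the permittivity, the conductivity or the Gr\"uneisen coefficient, nor on a calibration of the antennas. Once $H$ is known, the methods of \cite{AGJN,BRUZ,BZ} for the second step apply under their own hypotheses.

The small support argument of \cite{BK} is also available here. Unit vectors of $L^2$ supported on sets whose measure tends to zero converge weakly to zero. Lemma \ref{lem:lim} thus gives \eqref{stab} with $N=r+1$, for any non-trapping $c$ and any $T>T_c$, when the set $\{c\ne\tilde c\}$ has small enough measure. We do not know whether $r+1$ currents suffice under non-trapping alone, without this restriction. The values of $N$ and $T$ in Theorem \ref{thm:nt}, like the constants in both theorems, come from compactness and are not explicit.

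The determinant plays no special role in Theorem \ref{thm:conv}. The proof applies to any family of smooth sources obeying a known smooth relation $\Phi(H)=0$ with $\kappa[H]\neq0$ on $K$. The power densities of acousto-electric tomography also form Gram matrices of bounded rank, and uncertainty in the sound speed is a concern there too \cite{JK}. We have not worked out that application.

Our assumptions have three main limitations. The coefficients are smooth. The speed must be known outside a compact subset of the absorbing region, since $\kappa[H]$ vanishes where $a$ does. Finally, several mutually coherent illuminations are essential, so the results do not decide whether a single measurement determines a general speed and source.

\end{document}
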